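\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

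\title{Isospectral orbifolds with prescribed fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which groups occur together as the fundamental groups of the
underlying spaces of strongly isospectral closed orbifolds. In every dimension
$n\ge 3$, finitely many finitely presented groups occur together if and only if
they have the same first Betti number. We also solve the corresponding problem
for the subgroups of the isotropy groups, of which exactly the cyclic ones can
be heard.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

An orbifold $\O$ is modelled on quotients of $\R^n$ by finite groups. Before any
metric is chosen, it therefore comes with two kinds of data: its underlying
topological space $|\O|$ and the isotropy groups of its points. A Riemannian
metric on a closed orbifold gives Laplace operators with discrete spectrum on
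functions, forms and tensors. If all these spectra agree for two orbifolds, the
orbifolds are called \emph{strongly isospectral}. A basic question in the
spectral geometry of orbifolds is how much of the topology and of the
singularities the spectra determine.

Most of what is known on the negative side comes from particular examples.
Isospectral orbifolds can have nonisomorphic isotropy groups (\cite{SSW}) and
different maximal isotropy orders (\cite{RSW}). Already for manifolds, strong
isospectrality determines neither the fundamental group (\cite{Sun}) nor the
torsion in the first homology (\cite{BP1,BP2}). Weilandt (\cite{Wei}) constructed
isospectral metrics on bad orbifolds, namely on fixed weighted projective spaces.
Each of these results shows that some invariant cannot be heard, but none of
them says how different two isospectral orbifolds can be.

We answer this question completely for the fundamental group of the underlying
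space. For a finitely generated group $Q$ let $b_1(Q)$ be the rank of its
abelianization. Our main result is Theorem~\ref{thm:main}.

\begin{theorem*}
Let $n\ge 3$ and let $Q_1,\dots,Q_k$ be finitely presented groups. There are
mutually strongly isospectral closed connected Riemannian $n$-orbifolds
$\O_1,\dots,\O_k$ with $\pi_1(|\O_j|)\cong Q_j$ for all $j$ if and only if
$b_1(Q_1)=\dots=b_1(Q_k)$. For $n\ge4$ the spaces $|\O_j|$ can be chosen to be
orientable manifolds.
\end{theorem*}

The condition on $b_1$ is forced by Hodge theory, so the point is that there is no
other condition. The groups need not be commensurable, and nothing is assumed
about their torsion homology. For instance, the trivial group can be paired with
any finite group or any finitely presented group with Kazhdan's property~(T), and
a free group can be paired with the free abelian group of the same rank. For
$n\ge4$ the orbifolds can also be chosen to be bad. The theorem is false for
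$n=2$, where $|\O|$ is a surface.

Our second result, Theorem~\ref{thm:isotropy}, does the same for the
singularities. It says that the strong spectrum determines which \emph{cyclic}
subgroups of $O(n)$ lie in isotropy groups, and that it imposes no further
relation between the sets of subgroups of isotropy groups. In particular, every
finite subgroup of $O(n)$ lies in an isotropy group of an orbifold which is
strongly isospectral to one with only cyclic isotropy.

Both classifications concern strong isospectrality. The examples are of course
isospectral on functions, but for functions alone the condition on $b_1$ is not
necessary (see the flat examples in \cite{RSW}), and we do not determine what
happens for arbitrary groups with different $b_1$. Nor do we treat the question,
emphasized in \cite{Wei}, whether a singular orbifold can be isospectral on
functions to a manifold.

The paper has three further sections. Section~\ref{sec:prelim} collects the
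facts on orbifolds and on Sunada's method that we use. In
Section~\ref{sec:method} we reduce the main theorem to finding a group with an
action of a finite group whose coinvariants under several almost conjugate
subgroups are prescribed. We solve this problem whenever a suitable lattice of
integer-valued functions exists. The idea is that the pointwise products of
these functions, which appear in commutators, allow us to impose a relation on
one of the groups without affecting the others. In Section~\ref{sec:examples}
we obtain such lattices from finite projective planes and prove both theorems.

\section{Orbifold preliminaries}
\label{sec:prelim}

We refer to \cite{Sat,Thu} and \cite[Section 2]{Wei} for the foundations. All
orbifolds are smooth and effective. \emph{Closed} means compact with all charts
modelled on open subsets of $\R^n$.

\subsection{Basics}

The isotropy group of a point of an $n$-orbifold is regarded as a finite subgroup
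of $O(n)$, well-defined up to conjugacy. The orbifold fundamental group is
denoted by $\pi_1^{\mathrm{orb}}(\O)$, and $\pi_1(|\O|)$ is a quotient of it.
Connected sums are always taken at regular points. For $n\ge3$ they induce free
products of both kinds of fundamental groups.

If a homomorphism from $\pi_1^{\mathrm{orb}}(\O)$ onto a finite group $G$ is
injective on all isotropy groups, then the associated $G$-covering of $\O$ is a
manifold. An orbifold that is not covered by a manifold is called \emph{bad}.
We will use the following theorem of Armstrong.

\begin{theorem}[\cite{Arm}]
\label{thm:armstrong}
Let a discrete group $\Gamma$ act properly, smoothly and effectively on a
simply connected manifold $X$. Then $\pi_1(X/\Gamma)\cong\Gamma/T$, where $T$ is
the subgroup generated by the elements that have a fixed point in $X$.
\end{theorem}

\subsection{The Laplace spectrum}
\label{sub:spectrum}

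Let $\O$ be a closed Riemannian $n$-orbifold. Its orthonormal frame bundle
$\Fr(\O)$ is a closed manifold with an $O(n)$-action, and every
finite-dimensional representation $\tau$ of $O(n)$ gives an associated bundle
$E_\tau$ over $\O$ with its Levi-Civita connection. We call two closed Riemannian
$n$-orbifolds \emph{strongly isospectral} if the Hodge Laplacians on $p$-forms
are isospectral for every $p$ and the connection Laplacians $\nabla^*\nabla$ on
$E_\tau$ are isospectral for every $\tau$.

By the Hodge and de Rham theorems for orbifolds (\cite{Bai,Sat}), the kernel of
the Laplacian on $1$-forms is isomorphic to $H^1(|\O|;\R)$. Hence
\begin{equation}
\label{eq:hodge}
b_1(\pi_1(|\O|))\text{ is determined by the spectrum on $1$-forms.}
\end{equation}

Subgroups $H_1,\dots,H_k$ of a finite group $G$ are \emph{almost conjugate} if
the permutation representations of $G$ on the sets $G/H_j$ all have the same
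character. Equivalently, every conjugacy class of $G$ meets all $H_j$ in the same
number of elements. We use Sunada's theorem in the orbifold form due to B\'erard.

\begin{theorem}[\cite{Sun,Ber}]
\label{thm:sunada}
Let a finite group $G$ act effectively and isometrically on a closed Riemannian
orbifold $P$, and let $H_1,\dots,H_k\le G$ be almost conjugate. Then the
orbifolds $P/H_1,\dots,P/H_k$ are mutually strongly isospectral.
\end{theorem}

Indeed, an eigenspace on $P/H_j$ is the space of $H_j$-invariants in the
corresponding eigenspace on $P$, and its dimension depends only on the
permutation character of $G/H_j$. The same argument applies to every natural
self-adjoint elliptic operator. Our examples are therefore also strongly
isospectral in that more demanding sense.

The orbifold fundamental groups of the quotients $P/H_j$ are commensurable when
$P$ is connected. For free actions on manifolds this applies to the ordinary
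fundamental groups. For example, Sunada (\cite{Sun}) realized pairs of finite
groups of the same order in this way. Moreover, Bartel and Page (\cite{BP1})
showed that the $p$-torsion in the homology of such manifolds can differ only for
primes $p$ dividing $|G|$, and they found examples for each prime
(\cite{BP1,BP2}). We shall escape commensurability by means of the fixed points
in Theorem~\ref{thm:armstrong}, and we shall choose $G$ according to the torsion
of the given groups.

\section{Sunada's method with prescribed coinvariants}
\label{sec:method}

Let $G$ be a finite group. A \emph{$G$-group} is a group $\Pi$ on which $G$ acts
by automorphisms. For $H\le G$ its group of \emph{coinvariants} is
\[
\Pi_H:=\Pi/\ncl{\pi^{-1}h(\pi);\ \pi\in\Pi,\ h\in H},
\]
where $\ncl{\,\cdot\,}$ denotes the normal closure. Homomorphisms out of $\Pi_H$
are the $H$-invariant homomorphisms out of $\Pi$. This gives the following three
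rules.
\begin{enumerate}
\item $\Pi_H\cong(\Pi\rtimes H)/\ncl{H}$.
\item The coinvariants of a free product of $G$-groups are the free product of the
coinvariants.
\item If $S\subset\Pi$ is $G$-invariant, then $(\Pi/\ncl{S})_H$ is the quotient of
$\Pi_H$ by the normal closure of the image of $S$.
\end{enumerate}

\subsection{Underlying spaces}

We first show that coinvariants can be realized geometrically, for all subgroups
of $G$ at once. In dimension three we use isolated singular points to impose
relations. That such points allow every finitely presented group to appear as
$\pi_1(|\O|)$ for a single $3$-orbifold goes back to Aitchison and to Panov and
Petrunin, see \cite{PP}.

\begin{proposition}
\label{prop:realize}
Let $n\ge3$, let $G$ be a finite group and let $\Pi$ be a finitely presented
$G$-group. Then there is a closed connected $n$-orbifold $P$ with an effective
$G$-action such that
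\[
\pi_1(|P/H|)\cong\Pi_H\quad\text{for every }H\le G.
\]
For $n\ge4$ we can arrange that $P$ and all the spaces $|P/H|$ are orientable
manifolds.
\end{proposition}

\begin{proof}
Set $\Gamma:=\Pi\rtimes G$. Let $F$ be the free group on a finite generating set
of $\Pi$, and let $\widetilde\Gamma$ be the free product of $F$ with the cyclic
groups $\langle s\rangle$, $s\in G\setminus\{1\}$. The obvious homomorphism
$\phi\co\widetilde\Gamma\to\Gamma$ is onto. Since $\Gamma$ is finitely presented,
$\ker\phi$ is the normal closure of finitely many elements $c_1,\dots,c_r$.

Let $\langle s\rangle$ act effectively on $S^n$ by rotations in a plane. Let $B$
be the connected sum of the orbifolds $S^n/\langle s\rangle$ and of one copy of
$S^1\times S^{n-1}$ for each generator of $F$. Then
$\pi_1^{\mathrm{orb}}(B)=\widetilde\Gamma$. The composition
$\widetilde\Gamma\to\Gamma\to G$ is injective on the isotropy groups, so it
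defines a closed connected orientable $G$-manifold $P_0$ with $P_0/G=B$.

Fix $H\le G$, and let $\widetilde\Gamma^H$ be the preimage of $\Pi\rtimes H$ under
$\phi$. By Theorem~\ref{thm:armstrong}, applied to the universal covering of
$P_0$, we have $\pi_1(|P_0/H|)=\widetilde\Gamma^H/T$. Here $T$ is generated by
those elements of $\widetilde\Gamma^H$ which are conjugate in $\widetilde\Gamma$
into one of the factors $\langle s\rangle$. Their images under $\phi$ are exactly
the $\Gamma$-conjugates of elements of $G$ that lie in $\Pi\rtimes H$. These are
the elements $\pi h\pi^{-1}$ with $\pi\in\Pi$ and $h\in H$. Consequently
\begin{equation}
\label{eq:coinv}
\widetilde\Gamma^H/(T\cdot\ker\phi)\cong(\Pi\rtimes H)/\ncl{H}\cong\Pi_H.
\end{equation}

It remains to kill $\ker\phi$. The singular set of $B$ has codimension two, so we
can represent $c_1,\dots,c_r$ by disjoint embedded circles in the regular part of
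$B$. Choose disjoint tubular neighbourhoods $S^1\times D^{n-1}$ of them. Their
preimages in $P_0$ consist of disjoint copies which $G$ permutes freely. Replace
each of these copies, equivariantly, by
\[
Z:=\begin{cases}
D^2\times S^{n-2}&\text{if }n\ge4,\\
(T^2\times[-1,1])/\{\pm1\}&\text{if }n=3,
\end{cases}
\]
where $-1$ acts by $(x,t)\mapsto(-x,-t)$. Call the resulting $G$-orbifold $P$.

In both cases $\partial Z=S^1\times S^{n-2}$ and $|Z|$ is simply connected; for
$n=3$ it deformation retracts onto $|T^2/\{\pm1\}|=S^2$. By van Kampen's theorem,
replacing a tubular neighbourhood by $Z$ has the effect of killing the class of
its core. The cores in $P_0/H$ represent all $\widetilde\Gamma$-conjugates of the
$c_i$, up to conjugacy in $\widetilde\Gamma^H$. They therefore normally generate
$\ker\phi$ in $\widetilde\Gamma^H$, and \eqref{eq:coinv} gives
$\pi_1(|P/H|)\cong\Pi_H$.

For $n\ge4$ we have performed ordinary surgeries, so $P$ is an orientable
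manifold. All nontrivial stabilizers are groups of rotations in a plane, so each
$|P/H|$ is an orientable manifold as well.
\end{proof}

\subsection{Separating lattices}

Now fix subgroups $H_1,\dots,H_k$ of $G$. Let $\Omega_j:=G/H_j$ with base point
$w_j:=H_j$, and let $\Omega$ be the disjoint union of the $\Omega_j$. The group $G$
acts on the ring $\Z^\Omega$ of functions $\Omega\to\Z$ by
$(gf)(w)=f(g^{-1}w)$. We write $\one_j$ for the indicator function of $\Omega_j$.
For an additive subgroup $M\subset\Z^\Omega$ let $M^l$ be the additive group
generated by the pointwise products of $l$ elements of $M$.

\begin{definition}
\label{def:sep}
Let $m$ be a positive integer. A $G$-submodule $M\subset\Z^\Omega$ is called
\emph{$m$-separating} if it has the following properties.
\begin{itemize}
\item[(S1)] For every $j$, evaluation at $w_j$ induces an isomorphism
$M_{H_j}\to\Z$.
\item[(S2)] For any two distinct points $w,w'\in\Omega$ there is $f\in M$ with
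$f(w)=1$ and $f(w')=0$.
\item[(S3)] $\one_jM\subset M^2$ for every $j$, and $M^3=\Z^\Omega$.
\item[(S4)] For every $j$ there is $h\in M$ such that $\one_jh\in mM^2$ and such
that $h$ takes the value $1$ somewhere on each $\Omega_i$ with $i\ne j$.
\end{itemize}
\end{definition}

These properties play the following roles. By (S1), a copy of $M$ contributes one
free generator to each of the $k$ groups of coinvariants. Properties (S2) and (S3)
will let us impose a commutator relation on just one of these groups. Property
(S4) will let us turn a generator into a torsion class in the abelianization of
one group while removing it from all the others.

Let $E$ be the free group on a finite set $Y$, and let
$E=\gamma_1\supset\gamma_2\supset\cdots$ be its lower central series. We write
$[y_1,\dots,y_l]$ for left-normed commutators. For $u\in E$ and $f\in\Z^\Omega$ let
$u^f$ denote the element $w\mapsto u^{f(w)}$ of the direct power $E^\Omega$.

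The first step in the proof of the next lemma is the standard argument showing
that suitable subdirect products contain a term of the lower central series
(cf.~\cite{BHMS}).

\begin{lemma}
\label{lem:comm}
Suppose that $M$ satisfies {\rm(S2)} and $M^3=\Z^\Omega$. Let
$\Lambda\le E^\Omega$ be generated by the elements $y^f$ with $y\in Y$ and
$f\in M$. Then $\omega^\delta\in\Lambda$ for all $\omega\in\gamma_2$ and all
$\delta\in M^2$.
\end{lemma}

\begin{proof}
We proceed in two steps. Put $c:=\max\{3,|\Omega|-1\}$.

\subsubsection*{First step}
We show that $(\gamma_c)^\Omega\subset\Lambda$. Fix $w\in\Omega$. Let $N_w$ be the
set of all $u\in E$ such that $\Lambda$ contains the element with value $u$ at $w$
and value $1$ elsewhere. By (S2), evaluation at $w$ maps $\Lambda$ onto $E$. Hence
$N_w$ is a normal subgroup of $E$.

Again by (S2), there are $f_1,\dots,f_c\in M$ which all take the value $1$ at $w$
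and such that at every other point of $\Omega$ at least one of them vanishes. For
$y_1,\dots,y_c\in Y$ the commutator $[y_1^{f_1},\dots,y_c^{f_c}]\in\Lambda$ then has
the value $[y_1,\dots,y_c]$ at $w$. It is trivial at every other point, because one
of its entries is trivial there. The commutators $[y_1,\dots,y_c]$ normally
generate $\gamma_c$. So $\gamma_c\subset N_w$, and this holds for every $w$.

\subsubsection*{Second step}
Let $l\ge2$. The abelian group $\gamma_l/\gamma_{l+1}$ is generated by the classes
of the commutators $[y_1,\dots,y_l]$ with $y_i\in Y$, and commutators of weight $l$
are multilinear modulo $\gamma_{l+1}$. In particular, for $f_1,\dots,f_l\in M$,
\[
[y_1^{f_1},\dots,y_l^{f_l}]\equiv[y_1,\dots,y_l]^{f_1\cdots f_l}
\pmod{(\gamma_{l+1})^\Omega}.
\]
Taking products in the abelian group $(\gamma_l/\gamma_{l+1})^\Omega$ gives
\begin{equation}
\label{eq:layer}
\omega^\delta\in\Lambda\cdot(\gamma_{l+1})^\Omega
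\quad\text{for all }\omega\in\gamma_l,\ \delta\in M^l.
\end{equation}
We have $M^l=\Z^\Omega$ for every $l\ge3$. Indeed, the indicator function of a point
$w$ lies in $M^3$, and it does not change when multiplied by some $f\in M$ with
$f(w)=1$. So \eqref{eq:layer} gives
$(\gamma_l)^\Omega\subset\Lambda\cdot(\gamma_{l+1})^\Omega$ for $l\ge3$. Descending
induction from $l=c$ shows that $(\gamma_3)^\Omega\subset\Lambda$. The lemma is now
the case $l=2$ of \eqref{eq:layer}.
\end{proof}

The following theorem is the algebraic core of the paper.

\begin{theorem}
\label{thm:coinv}
Let $Q_1,\dots,Q_k$ be finitely presented groups with the same first Betti number.
Let $m$ be a positive integer that annihilates the torsion subgroups of their
abelianizations. If $\Z^\Omega$ contains an $m$-separating submodule, then there is
a finitely presented $G$-group $\Pi$ with $\Pi_{H_j}\cong Q_j$ for all $j$.
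\end{theorem}

\begin{proof}
Let $M$ be $m$-separating, and let $b$ be the common first Betti number.

\subsubsection*{First step: presentations}
Take a finite presentation of $Q_j$. Nielsen transformations of the generators and
of the relators bring its matrix of exponent sums into Smith normal form
(\cite[Theorem 3.5]{MKS}). We obtain a presentation
\[
Q_j=\bigl\langle x_1,\dots,x_b,\ a\ (a\in A_j)\ \big|\
a^{d_a}\omega_a^{-1}\ (a\in A_j),\ \rho\ (\rho\in C_j)\bigr\rangle .
\]
Here $A_j$ and $C_j$ are finite sets, each $d_a$ is a positive divisor of $m$, and
the words $\omega_a$ and $\rho$ lie in the commutator subgroup of the free group
on the displayed generators.

We use the same letters $x_1,\dots,x_b$ for all $j$ and take the sets $A_j$ to be
pairwise disjoint. Let $E$ be the free group on
$Y:=\{x_1,\dots,x_b\}\cup A_1\cup\dots\cup A_k$. Then $Q_j=E/R_j$, where
\begin{equation}
\label{eq:Rj}
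R_j:=\ncl{\,C_j\ \cup\ \{a^{d_a}\omega_a^{-1};\ a\in A_j\}\ \cup\
\textstyle\bigcup_{i\ne j}A_i\,}.
\end{equation}

\subsubsection*{Second step: a $G$-group with free coinvariants}
Let $\Pi_0$ be the free product of copies $M_y$ of the abelian group $M$, one for
each $y\in Y$. It is a finitely presented $G$-group. Define a $G$-equivariant
homomorphism
\[
\Phi\co\Pi_0\to E^\Omega,\qquad M_y\ni f\mapsto y^f .
\]
Its image is the group $\Lambda$ of Lemma~\ref{lem:comm}. By (S1) and rule (ii), the
map $r\mapsto\Phi(r)(w_j)$ induces an isomorphism $(\Pi_0)_{H_j}\to E$ for every $j$.

Let $S\subset\Pi_0$ be a finite set. Since $\Phi(gr)(w_j)=\Phi(r)(g^{-1}w_j)$, rule
(iii) shows that the finitely presented $G$-group $\Pi:=\Pi_0/\ncl{G\cdot S}$
satisfies
\begin{equation}
\label{eq:values}
\Pi_{H_j}\cong E/\ncl{\Phi(r)(w);\ r\in S,\ w\in\Omega_j}.
\end{equation}
It therefore suffices to find finitely many elements of $\Lambda$ whose values on
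$\Omega_j$ normally generate $R_j$, for all $j$ simultaneously.

\subsubsection*{Third step: the relations}
For each $j$ choose $f_j\in M$ with $f_j(w_j)=1$, and put $\epsilon_j:=\one_jf_j$.
Choose $h_j\in M$ as in (S4), and put $\delta_j:=\frac1m\one_jh_j$. The functions
$\epsilon_j$ and $\delta_j$ vanish outside $\Omega_j$, and they lie in $M^2$ by (S3)
and (S4). By Lemma~\ref{lem:comm}, the following elements belong to $\Lambda$:
\begin{align}
&\rho^{\epsilon_j} &&(\rho\in C_j),\label{eq:r1}\\
&a^{d_af_j}\,\omega_a^{-\epsilon_j} &&(a\in A_j),\label{eq:r2}\\
&a^{h_j}\,\omega_a^{-(m/d_a)\delta_j} &&(a\in A_j).\label{eq:r3}
\end{align}

Consider first their values on $\Omega_j$. Those of \eqref{eq:r1} are powers of
$\rho$. Those of \eqref{eq:r2} and \eqref{eq:r3} have the form
$a^{d_at}\omega_a^{-t}$ with $t\in\Z$; for \eqref{eq:r3} this is because
$h_j=m\delta_j$ on $\Omega_j$. All these values lie in $R_j$, since
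$a^{d_a}=\omega_a$ in $Q_j$. At the point $w_j$, \eqref{eq:r1} and \eqref{eq:r2} take
the values $\rho$ and $a^{d_a}\omega_a^{-1}$.

Now consider their values on $\Omega_i$ for $i\ne j$. There \eqref{eq:r1} is trivial.
The values of \eqref{eq:r2} and \eqref{eq:r3} are powers of $a\in A_j$, so they lie in
$R_i$. By (S4), \eqref{eq:r3} takes the value $a$ itself at some point of $\Omega_i$.

Let $S$ consist of one $\Phi$-preimage of each of the elements
\eqref{eq:r1}--\eqref{eq:r3}, for $j=1,\dots,k$. We have shown that, for every $j$, all
their values on $\Omega_j$ lie in $R_j$ and that these values include all the normal
generators listed in \eqref{eq:Rj}. Thus \eqref{eq:values} gives
$\Pi_{H_j}\cong E/R_j=Q_j$.
\end{proof}

\section{Examples of isospectral orbifolds}
\label{sec:examples}

It remains to find almost conjugate subgroups that admit an $m$-separating lattice.
We build them from the stabilizers of points and lines in finite projective planes.
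These form a classical almost conjugate pair (cf.~\cite{Per}), which for $\F_2$ also
underlies the plane domains of \cite{GWW}.

\subsection{Our lattices}

Let $p$ be a prime. Let $\cP$ and $\cL$ be the sets of points and lines of the
projective plane over $\F_p$, and let $G_p:=\GL_3(\F_p)$. A matrix and its transpose
have eigenspaces of the same dimensions, so $G_p$ has the same permutation character on
$\cP$ and on $\cL$. We write $e_w$ for the indicator function of $w\in\cP\sqcup\cL$, and
$xy$ for the line through two distinct points $x$ and $y$.

Extend each $u\in\Z^{\cP}$ to a function $\hat u$ on $\cP\sqcup\cL$ by setting
$\hat u(L):=\sum_{x\in L}u(x)$, and let
\[
M_p:=\Bigl\{\hat u;\ u\in\Z^{\cP},\ \sum_{x\in\cP}u(x)=0\Bigr\}\subset\Z^{\cP\sqcup\cL}.
\]
This $G_p$-module is generated by the functions $f_{x,y}:=\widehat{e_x-e_y}$. Every point
lies on $p+1$ lines, so the elements of $M_p$ have sum zero on $\cL$ as well as on $\cP$.

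\begin{lemma}
\label{lem:plane}\leavevmode
\begin{enumerate}
\item\label{it:coinv} Let $w\in\cP\sqcup\cL$ have stabilizer $H\le G_p$. Then evaluation
at $w$ induces an isomorphism $(M_p)_H\to\Z$.
\item\label{it:sep} For distinct $w,w'\in\cP\sqcup\cL$ there is $f\in M_p$ with $f(w)=1$
and $f(w')=0$.
\item\label{it:prod} $M_p^2$ contains every function that has sum zero on $\cP$ and sum
zero on $\cL$. Moreover, $M_p^3=\Z^{\cP\sqcup\cL}$.
\item\label{it:tors} There is $h\in M_p$ which takes the value $1$ at some point and
equals $p(e_L-e_K)$ on $\cL$, for two distinct lines $L$ and $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{it:coinv}) Evaluation at $w$ is $H$-invariant and onto. If $w$ is a point, its
kernel is generated by the $f_{y,z}$ with $y,z\ne w$. If $w$ is a line, its kernel is
generated by the $f_{y,z}$ with $y$ and $z$ both on $w$ or both off $w$.

In each case there is $g\in H$ which maps $z$ to $y$ and fixes some point $t$. If $w$ is a
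point, take $t=w$ and use that $G_p$ is doubly transitive on $\cP$. If $y,z$ lie on the
line $w$, take $g$ in the subgroup $\GL_2(\F_p)$ that fixes a point $t\notin w$. If $y,z$
lie off $w$, take a translation of the affine plane $\cP\setminus w$ and any $t\in w$. Then
$f_{y,z}=gf_{z,t}-f_{z,t}$, which vanishes in $(M_p)_H$.

(\ref{it:sep}) If $w$ is a point, take $f_{w,z}$ with $z\ne w$. Here we choose $z\ne w'$ if
$w'$ is a point. If $w'$ is a line, we choose $z$ on $w'$ if $w\in w'$ and off $w'$
otherwise. If $w$ is a line, take $f_{y,z}$ with $y\in w$ and $z\notin w$. Here we choose
$y,z$ different from $w'$ if $w'$ is a point, and off $w'$ if $w'$ is a line. These choices
are possible because a line has at least three points and the union of two lines misses
$p^2-p\ge2$ points.

(\ref{it:prod}) For four distinct points $x,y,z,t$, the product $f_{x,y}f_{z,t}$ vanishes on
$\cP$, and on $\cL$ it equals $e_{xz}-e_{xt}-e_{yz}+e_{yt}$. Let $K$ and $K'$ be distinct
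lines, meeting in $t$. Choose a line $L$ that misses $t$, let $x:=L\cap K$ and
$y:=L\cap K'$, and let $z$ be a third point of $L$. Then $f_{x,y}f_{z,t}=e_{K'}-e_K$. Hence
$M_p^2$ contains all functions of sum zero supported in $\cL$.

For three distinct points $x,y,z$, the product $f_{x,y}f_{x,z}$ equals $e_x$ on $\cP$, and
its sum over $\cL$ is $(p+1)-1-1+1=p$. So for $x\ne x'$ the difference of two such products
is $e_x-e_{x'}$ plus a function of sum zero supported in $\cL$. Hence
$e_x-e_{x'}\in M_p^2$, which proves the first claim.

Given $w$, choose $w'\ne w$ such that $w,w'$ are both points or both lines, and take $f$ as
in (\ref{it:sep}). Then $e_w=(e_w-e_{w'})f\in M_p^3$.

(\ref{it:tors}) Take $h=\hat u$, where $u$ is the indicator function of the set of points of
$L$ minus that of $K$. For a line $L'$ we have $h(L')=|L\cap L'|-|K\cap L'|$. This is $p$
for $L'=L$, it is $-p$ for $L'=K$, and it is $0$ otherwise.
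\end{proof}

By (\ref{it:tors}), $M_p$ contains a function that is divisible by $p$ on the lines but not
on the points. Differences of this kind between the integral permutation modules are also
the source of the torsion examples in \cite{BP1}. We now combine several planes to handle
all $m$ and all $k$.

\begin{proposition}
\label{prop:lattice}
For all integers $m\ge2$ and $k\ge1$ there are a finite group $G$ and almost conjugate
subgroups $H_1,\dots,H_k$ such that $\Z^\Omega$ contains an $m$-separating submodule.
\end{proposition}

\begin{proof}
Write $m=p_1\cdots p_s$ as a product of primes, with repetitions. For each pair
$\nu=(i,l)$ with $1\le i\le k$ and $1\le l\le s$, let $\cP_\nu,\cL_\nu,G_\nu,M_\nu$ be
copies of the objects above for the prime $p_l$. We say that $\nu$ \emph{belongs to} $i$.
Set
\[
G:=\prod_\nu G_\nu,\qquad
\Omega_j:=\prod_\nu\Omega_{j,\nu},\qquad
\Omega_{j,\nu}:=\begin{cases}\cL_\nu&\text{if $\nu$ belongs to $j$},\\
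\cP_\nu&\text{otherwise.}\end{cases}
\]
The $G$-sets $\Omega_j$ are transitive and all have the same permutation character. So the
stabilizers $H_j$ of base points $w_j\in\Omega_j$ are almost conjugate.

Given functions $f_\nu$ on $\cP_\nu\sqcup\cL_\nu$, define $\bigotimes_\nu f_\nu\in\Z^\Omega$
by $w\mapsto\prod_\nu f_\nu(w_\nu)$. Let $M$ be generated by these functions with
$f_\nu\in M_\nu$ for all $\nu$. Pointwise products are formed factor by factor, so
\begin{equation}
\label{eq:tensor}
\textstyle\bigotimes_\nu f_\nu\in M^l\quad\text{whenever }f_\nu\in M_\nu^l\text{ for all }\nu.
\end{equation}
Note also that $\bigotimes_\nu f_\nu$ is supported in $\Omega_j$ if each $f_\nu$ is supported
in $\Omega_{j,\nu}$. Indeed, a factor belonging to $j$ then vanishes on $\cP_\nu$, and hence
the product vanishes on every $\Omega_i$ with $i\ne j$. We check the four properties.

(S1) The module $M$ is a quotient of the tensor product of the $M_\nu$, and $H_j$ is the
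product of the stabilizers of the coordinates of $w_j$. By
Lemma~\ref{lem:plane}(\ref{it:coinv}), $M_{H_j}$ is therefore a quotient of
$\Z\otimes\dots\otimes\Z=\Z$. Evaluation at $w_j$ maps it onto $\Z$, so this map is an
isomorphism.

(S2) Two distinct elements $w,w'$ of $\Omega$ differ in some coordinate $\nu_0$. If they lie
in different sets $\Omega_j$, this is because one has a line where the other has a point. By
Lemma~\ref{lem:plane}(\ref{it:sep}) we can choose $f_\nu\in M_\nu$ with $f_\nu(w_\nu)=1$ for
all $\nu$ and $f_{\nu_0}(w'_{\nu_0})=0$. Take $f=\bigotimes_\nu f_\nu$.

(S3) Let $f_\nu\in M_\nu$, and let $f'_\nu$ agree with $f_\nu$ on $\Omega_{j,\nu}$ and vanish
elsewhere. Then $\one_j\bigotimes_\nu f_\nu=\bigotimes_\nu f'_\nu$. This lies in $M^2$ by
Lemma~\ref{lem:plane}(\ref{it:prod}) and \eqref{eq:tensor}. For the same reasons, the
indicator function $\bigotimes_\nu e_{w_\nu}$ of any $w\in\Omega$ lies in $M^3$.

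(S4) Fix $j$. If $\nu$ belongs to $j$, let $h_\nu$ be the function from
Lemma~\ref{lem:plane}(\ref{it:tors}). Otherwise let $h_\nu:=f_{x,y}$ for two distinct points
$x,y$. Put $h:=\bigotimes_\nu h_\nu$. Then
\[
\one_jh=p_1\cdots p_s\bigotimes_\nu(e_{v_\nu}-e_{v'_\nu})
\]
for suitable $v_\nu\ne v'_\nu$ in $\Omega_{j,\nu}$. This lies in $mM^2$ by
Lemma~\ref{lem:plane}(\ref{it:prod}) and \eqref{eq:tensor}.

Now let $i\ne j$. If $\nu$ belongs to $j$, then $\Omega_{i,\nu}=\cP_\nu$, where $h_\nu$ takes
the value $1$. For every other $\nu$, the function $f_{x,y}$ takes the value $1$ both on
$\cP_\nu$ and on $\cL_\nu$. Hence $h$ takes the value $1$ on $\Omega_i$.
\end{proof}

\subsection{Prescribed fundamental groups}

We can now prove the main result.

\begin{theorem}
\label{thm:main}
Let $n\ge 3$ and let $Q_1,\dots,Q_k$ be finitely presented groups. There are mutually
strongly isospectral closed connected Riemannian $n$-orbifolds $\O_1,\dots,\O_k$ with
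$\pi_1(|\O_j|)\cong Q_j$ for all $j$ if and only if $b_1(Q_1)=\dots=b_1(Q_k)$. For $n\ge4$
the spaces $|\O_j|$ can be chosen to be orientable manifolds.
\end{theorem}

\begin{proof}
The condition is necessary by \eqref{eq:hodge}. Conversely, assume that it holds, and choose
$m\ge2$ annihilating the torsion of the abelianizations of all $Q_j$.
Proposition~\ref{prop:lattice} and Theorem~\ref{thm:coinv} give a finite group $G$, almost
conjugate subgroups $H_1,\dots,H_k$, and a finitely presented $G$-group $\Pi$ with
$\Pi_{H_j}\cong Q_j$. Let $P$ be the $G$-orbifold from Proposition~\ref{prop:realize}, and
give it any $G$-invariant metric. The orbifolds $\O_j:=P/H_j$ have the required underlying
spaces, and they are mutually strongly isospectral by Theorem~\ref{thm:sunada}.
\end{proof}

\begin{corollary}
Let $n\ge3$ and let $Q$ be a finitely presented group. There is a strongly isospectral pair of
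closed connected $n$-orbifolds such that one underlying space is simply connected and the
other has fundamental group $Q$ if and only if the abelianization of $Q$ is finite.
\end{corollary}

Thus the strong spectrum does not tell whether $\pi_1(|\O|)$ is trivial, finite, abelian,
amenable, torsion-free or residually finite, or whether it has a solvable word problem. More
generally, any invariant of this group which the strong spectrum determines in some dimension
$n\ge3$ is a function of its first Betti number.

\begin{remark}
For $n\ge4$ the orbifolds in Theorem~\ref{thm:main} can also be chosen to be bad. Let $X$ be a
closed singular $n$-orbifold with trivial orbifold fundamental group. One can take the product
of a teardrop with $S^{n-2}$ or, for even $n$, a singular weighted projective space as in
\cite{Wei}. Attach copies of $X$ to $P$ by connected sum along a free $G$-orbit of regular
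points. Since $|X|$ is simply connected, the groups $\pi_1(|P/H_j|)$ do not change. The
nontrivial isotropy groups in the new summands map trivially to
$\pi_1^{\mathrm{orb}}(P/H_j)$, so these orbifolds are bad.
\end{remark}

\subsection{Prescribed isotropy}

For a closed $n$-orbifold $\O$ let $\cI(\O)$ be the set of all subgroups of $O(n)$ that are
conjugate to a subgroup of an isotropy group of $\O$. This is a \emph{family}, by which we mean
a nonempty set of finite subgroups of $O(n)$ that is closed under conjugation and passing to
subgroups and that consists of finitely many conjugacy classes.

Rossetti, Schueth and Weilandt (\cite[Section 2]{RSW}) obtained different maximal isotropy
orders by letting one of two almost conjugate subgroups be a stabilizer. We combine their idea
with Artin's induction theorem.

\begin{lemma}
\label{lem:artin}
For every finite group $A$ there are a finite group $G$ and an embedding $\iota\co A\to G$ such
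that $K:=\iota(A)$ is almost conjugate to a subgroup $K'\le G$ with the following property: every
subgroup of $K$ that is conjugate in $G$ to a subgroup of $K'$ is cyclic.
\end{lemma}

\begin{proof}
By Artin's theorem (\cite[\S13.1]{Ser}), a positive multiple of the trivial character of $A$ is an
integer combination of permutation characters of sets $A/C$ with $C$ cyclic. Move the negative
terms to the other side and add a regular orbit to both sides. We obtain two faithful finite
$A$-sets $X$ and $X'$ with the same permutation character, such that $X$ has a fixed point and all
stabilizers in $X'$ are cyclic.

Identify $X'$ with $X$ as a set, let $G:=\Sym(X)$, and let $\iota,\iota'\co A\to G$ be the two
actions. For $a\in A$, corresponding powers of $\iota(a)$ and $\iota'(a)$ have the same number of
fixed points. So $\iota(a)$ and $\iota'(a)$ have the same cycle type, and $K$ is almost conjugate
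to $K':=\iota'(A)$. Every subgroup of $K$ fixes a point of $X$. A conjugate of it that lies in $K'$
therefore fixes a point of $X'$, and hence is cyclic.
\end{proof}

\begin{theorem}
\label{thm:isotropy}
Let $n\ge2$ and let $\cF_1,\dots,\cF_k$ be families of subgroups of $O(n)$. There are mutually
strongly isospectral closed connected Riemannian $n$-orbifolds $\O_1,\dots,\O_k$ with
$\cI(\O_j)=\cF_j$ for all $j$ if and only if all $\cF_j$ contain the same cyclic groups.
\end{theorem}

\begin{proof}
Necessity follows from a standard heat kernel argument (compare \cite{Sut}). Give $\Fr(\O)$ the
connection metric defined by the Levi-Civita connection and a fixed bi-invariant metric on $O(n)$.
Let $\Delta$ be its Laplacian and $p_t$ its heat kernel. The Peter--Weyl decomposition along the
fibres gives, for $g\in O(n)$,
\[
\int_{\Fr(\O)}p_t(x,xg)\,dx=\tr\bigl(g\,e^{-t\Delta}\bigr)
=\sum_\tau\overline{\chi_\tau(g)}\,e^{-tc_\tau}\tr\bigl(e^{-t\nabla^*\nabla}\big|_{E_\tau}\bigr).
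\]
Here $\tau$ runs over the irreducible representations of $O(n)$, with characters $\chi_\tau$ and
Casimir eigenvalues $c_\tau$. So the left-hand side is the same for strongly isospectral orbifolds.

If $g$ has no fixed point in $\Fr(\O)$, the integral tends to $0$ as $t\to0$, by the Gaussian upper
bound for $p_t$. If $g$ fixes a point $x_0$, then $p_t\ge0$, and the integral over the ball of radius
$\sqrt t$ about $x_0$ stays bounded away from $0$ by the near-diagonal lower bound. Finally, $g$ has
a fixed point in $\Fr(\O)$ if and only if it is conjugate to an element of an isotropy group, that
is, if and only if $\langle g\rangle\in\cI(\O)$. Hence the strong spectrum determines the cyclic
members of $\cI(\O)$.

For the converse let $\nu$ run over the pairs $(i,A)$, where $1\le i\le k$ and $A$ runs over
representatives of the conjugacy classes in $\cF_i$. We write $A_\nu:=A$ and say that $\nu$ belongs
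to $i$. Let $G_\nu,\iota_\nu,K_\nu,K'_\nu$ be given by Lemma~\ref{lem:artin} for $A_\nu$. Put
$G:=\prod_\nu G_\nu$. Let $H_j\le G$ be the product of the $K_\nu$ for those $\nu$ that belong to $j$
and of the $K'_\nu$ for all other $\nu$. The subgroups $H_j$ are almost conjugate.

Start with a closed connected $n$-manifold on which $G$ acts freely, for example a regular covering
of a connected sum of copies of $S^1\times S^{n-1}$. Let $A_\nu$ act on $S^n\subset\R^n\oplus\R$
through the first summand, and regard it as a subgroup of $G$ by means of $\iota_\nu$. For each
$\nu$, attach the $G$-manifold $G\times_{A_\nu}S^n$ by equivariant connected sum along a free orbit.
This gives a closed connected $G$-manifold $P$. With any $G$-invariant metric, the orbifolds
$\O_j:=P/H_j$ are mutually strongly isospectral by Theorem~\ref{thm:sunada}.

A subgroup $C\le A_\nu$ that fixes a point $y\in S^n$ acts on $T_yS^n$ by its given representation on
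$\R^n$, because $T_yS^n\oplus\R\cong\R^n\oplus\R$ as $C$-modules. All of $A_\nu$ fixes the poles.
Therefore $\cI(\O_j)$ consists of the $O(n)$-conjugates of those subgroups $C\le A_\nu$, for all
$\nu$, for which $\iota_\nu(C)$ is conjugate in $G$ to a subgroup of $H_j$.

If $\nu$ belongs to $j$, this holds for every $C\le A_\nu$, and so $\cF_j\subset\cI(\O_j)$. If $\nu$
belongs to some $i\ne j$, it holds only for cyclic groups $C$, by Lemma~\ref{lem:artin}. These lie in
$\cF_i$, and hence in $\cF_j$ by assumption. So $\cI(\O_j)=\cF_j$.
\end{proof}

\begin{corollary}
Let $n\ge2$ and let $A\le O(n)$ be finite. There is a closed $n$-orbifold that has $A$ as an isotropy
group and is strongly isospectral to an orbifold all of whose isotropy groups are cyclic.
\end{corollary}

\begin{proof}
Let $\cF_1$ consist of the conjugates of the subgroups of $A$, and let $\cF_2$ consist of the cyclic
members of $\cF_1$. Apply Theorem~\ref{thm:isotropy}. Since $A$ is maximal in $\cF_1=\cI(\O_1)$, it is
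an isotropy group of $\O_1$.
\end{proof}

For example, taking $A=\{\pm1\}^n$ gives strongly isospectral $n$-orbifolds with maximal isotropy
orders $2^n$ and $2$.

\end{document}
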